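\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Generating straight decompositions from bounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dydak and Virk that a metric space
has countable asymptotic dimension exactly when it has straight finite
decomposition complexity. The required families are generated backwards from
a uniformly bounded one by a single rule, so no intermediate decomposition has
to be chosen or checked. The argument also replaces a decomposition into
$n\ge 2$ families by $\lceil\log_2 n\rceil$ decompositions into two families,
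which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two generalizations of finite asymptotic dimension, both
obtained by iterating decompositions into $R$-disjoint families. Straight
finite decomposition complexity, due to Dranishnikov and Zarichnyi \cite{DZ},
allows two families at each step. Countable asymptotic dimension, due to Dydak
\cite{D1}, allows $n_i$ families at step $i$, the numbers $n_i$ being fixed
before the scales are given. Dydak and Virk \cite[Theorem 8.4]{DV} proved that
the two notions agree.

Their proof turns a decomposition into $n$ families into a chain of
decompositions into two by splitting off one family at a time. The simplest
form of that step known to us is a lemma of Kasprowski, recorded by Ramras and
Ramsey \cite[Lemma 4.8]{RR}. Along this route one chooses a decomposition of
every set involved and forms intermediate families out of the pieces already
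split off and the remainders. One then checks the two kinds of members
separately, lowers the scales to the prescribed ones, and concatenates the
chains.

That argument is already elementary, but the construction in it can be
dropped. We start at the uniformly bounded end and admit, at each earlier
level, \emph{every} set that the definition allows. The decomposition
condition then holds automatically, and it remains only to see that the whole
space is admitted at the first level. This follows from one fact: the union of
two sets at a given level belongs to the preceding level.

From \cite{DV} we keep the idea of applying the hypothesis to a subsequence of
the given scales. Building upwards from bounded families is how Guentner,
Tessera, and Yu \cite{GTY} define their hierarchy of finite decomposition
complexity. The fact about unions is familiar from finite union theorems (see
\cite{GTY} and \cite{DZ}), and finite unions are treated apart from
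$R$-disjoint ones in the decomposition trees of \cite{D2}. Our contribution is
the proof of Theorem \ref{Main} assembled from these ideas. It uses nothing
beyond the definitions.

\section{Preliminaries}

Throughout, $X$ is an arbitrary metric space and all families consist of
subsets of $X$. A family is \textbf{uniformly bounded} if the diameters of its
members have a common finite bound. It is \textbf{$R$-disjoint} if
$d(x,y)\ge R$ whenever $x$ and $y$ lie in distinct members.

\begin{Definition}
Let $\mathcal F$ be a family, $n\ge 1$, and $R>0$. We write
$D^n_R(\mathcal F)$ for the family of all sets
$$
\Big(\bigcup\mathcal W_1\Big)\cup\dots\cup\Big(\bigcup\mathcal W_n\Big),
$$
where $\mathcal W_1,\dots,\mathcal W_n$ are $R$-disjoint subfamilies of
$\mathcal F$. Empty subfamilies are allowed, so $D^n_R(\mathcal F)$ grows
with $n$.
\end{Definition}

\begin{Observation}\label{Union}
If $A,B\in\mathcal F$, then $A\cup B\in D^2_R(\mathcal F)$ for every $R>0$.
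\end{Observation}

\begin{proof}
Take $\mathcal W_1=\{A\}$ and $\mathcal W_2=\{B\}$.
\end{proof}

\section{Countable asymptotic dimension}

The two properties below are those of \cite[Definitions 8.1 and 8.2]{DV},
written in our notation. The second appears in \cite{RR} under the name of
weak straight finite decomposition complexity.

\begin{Definition}[Dranishnikov--Zarichnyi \cite{DZ}]\label{sFDC}
$X$ has \textbf{straight finite decomposition complexity} if, whenever
$0<R_1<R_2<\dots$, there are finitely many families
$\mathcal U_1,\dots,\mathcal U_N$ with
\begin{itemize}
\item[1.] $\mathcal U_1=\{X\}$,
\item[2.] $\mathcal U_t\subset D^2_{R_t}(\mathcal U_{t+1})$ for $1\le t<N$,
\item[3.] $\mathcal U_N$ uniformly bounded.
\end{itemize}
\end{Definition}

\begin{Definition}[Dydak \cite{D1}]\label{Countable}
$X$ has \textbf{countable asymptotic dimension} if one can fix positive
integers $n_1,n_2,\dots$ so that, whenever $S_1,S_2,\dots$ are positive
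numbers, there are families $\mathcal V_1,\mathcal V_2,\dots$ with
\begin{itemize}
\item[1.] $\mathcal V_1=\{X\}$,
\item[2.] $\mathcal V_i\subset D^{n_i}_{S_i}(\mathcal V_{i+1})$ for all
$i\ge 1$,
\item[3.] $\mathcal V_{m+1}$ uniformly bounded for some $m\ge 0$.
\end{itemize}
\end{Definition}

\begin{Theorem}[Dydak--Virk \cite{DV}]\label{Main}
For every metric space $X$, countable asymptotic dimension and straight finite
decomposition complexity are equivalent.
\end{Theorem}

\begin{proof}
Let $X$ have straight finite decomposition complexity, and take $n_i=2$. Given
$S_i>0$, apply Definition \ref{sFDC} to $R_i=S_1+\dots+S_i\ge S_i$ and repeat
the last family forever, as Observation \ref{Union} with $A=B$ permits. The
resulting sequence satisfies Definition \ref{Countable}.

Conversely, let $X$ have countable asymptotic dimension. Enlarging the $n_i$,
we may assume $n_i=2^{k_i}$ for integers $k_i\ge 1$. Put $s_0=0$ and
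$s_i=k_1+\dots+k_i$. Given $0<R_1<R_2<\dots$, take $\mathcal V_i$ and $m$ from
Definition \ref{Countable} for the scales $S_i=R_{s_i}$, and define
\begin{equation}\label{Rule}
\mathcal U_{s_m+1}=\mathcal V_{m+1},\qquad
\mathcal U_t=D^2_{R_t}(\mathcal U_{t+1})\quad\text{for } t=s_m,\dots,1.
\end{equation}
Conditions 2 and 3 of Definition \ref{sFDC} hold by \eqref{Rule}. So it
suffices to show $X\in\mathcal U_1$, for then we may replace $\mathcal U_1$ by
$\{X\}$.

We show $\mathcal V_{i+1}\subset\mathcal U_{s_i+1}$ by downward induction,
starting from the equality at $i=m$. Assume it for some $i\ge 1$ and let
$V\in\mathcal V_i$. Then $V$ decomposes into $2^{k_i}$ subfamilies of
$\mathcal U_{s_i+1}$, each $R_{s_i}$-disjoint. Grouping them in pairs
expresses $V$ as a union of $2^{k_i-1}$ members of $\mathcal U_{s_i}$. By
Observation \ref{Union}, each further grouping in pairs halves the number of
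members and lowers the index by one. After $k_i-1$ such groupings we have
$V\in\mathcal U_{s_i-k_i+1}=\mathcal U_{s_{i-1}+1}$, which completes the
induction. The case $i=0$ says that $X\in\mathcal U_1$.
\end{proof}

The following by-products are not needed for the theorem.

\begin{Remark}\label{Log}
The induction step makes no use of the order of the scales. It shows that
$$
D^{2^k}_{R_k}(\mathcal F)\subset
D^2_{R_1}D^2_{R_2}\cdots D^2_{R_k}(\mathcal F)
$$
for every family $\mathcal F$ and all $R_1,\dots,R_k>0$. Thus a decomposition
into $n\ge 2$ families costs $\lceil\log_2 n\rceil$ decompositions into two,
and all scales but the last are arbitrary. The constructions of \cite{DV} and
\cite[Lemma 4.8]{RR} take $n-1$ and $n$ steps, respectively, at scales not
exceeding the original one.
\end{Remark}

\begin{Remark}
The number $\lceil\log_2 n\rceil$ in Remark \ref{Log} cannot be lowered. The
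space $X=\mathbb R^{n-1}$ has asymptotic dimension $n-1$ (see \cite{BD}). That
is, $n$ is the least integer such that for every $R>0$ there is a uniformly
bounded family $\mathcal F$ with $X\in D^n_R(\mathcal F)$.

Suppose $X\in D^2_{R_1}\cdots D^2_{R_k}(\mathcal F)$ with $\mathcal F$
uniformly bounded, and let $r=\min_t R_t$. If each member $W$ of an
$r$-disjoint family decomposes into two $r$-disjoint families $\mathcal A_W$
and $\mathcal B_W$, then the families $\bigcup_W\mathcal A_W$ and
$\bigcup_W\mathcal B_W$ are $r$-disjoint. Hence each step at most doubles the
number of families, and $X\in D^{2^k}_r(\mathcal F)$. Dilations give such a
decomposition at every scale, so $2^k\ge n$.
\end{Remark}

\end{document}
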